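\documentclass[reprint,pre]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\dd}{\mathrm{d}}
\begin{document}

\title{Exact shortcuts to isothermality in configuration space with momentum-independent potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a particle with inertia, a shortcut to isothermality requires an auxiliary potential that depends on momentum. We prove that an ordinary potential suffices to keep the distribution of positions exactly in instantaneous equilibrium. Such a potential exists and is unique for every smooth periodic landscape, in any dimension, whenever the driving rate is below a landscape-dependent multiple of the momentum relaxation rate. The final momentum distribution is Maxwellian beyond all orders in the inverse driving time. The identity between the free energy difference and the intrinsic work holds exactly, and so does a Jarzynski-like equality for trajectories starting from a fixed position. The dissipated work obeys two-sided bounds and agrees, to leading order, with that of the momentum-dependent shortcut.
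\end{abstract}
\maketitle

\section{Introduction}
A small system in a heat bath lags behind equilibrium when it is driven at a finite rate. Engineered swift equilibration~\cite{Martinez} and related methods~\cite{Review} remove this lag by designing the drive. Li, Quan, and Tu~\cite{LQT} introduced shortcuts to isothermality, in which an auxiliary potential holds the system in the instantaneous equilibrium of the original Hamiltonian, and derived three work relations from them. In the overdamped situation their auxiliary potential is a function of position. In the underdamped situation it also depends on momentum, and they left its realization as an open challenge.

Exact momentum-independent protocols are known for dragged and compressed oscillators~\cite{LeCunuder,Chupeau}. The ansatz of Ref.~\cite{Chupeau} is Gaussian in momentum and forces an affine flow, so it can only translate and dilate a distribution. General changes of shape have been treated by variational approximations~\cite{LiTu,LSD,LiDong} and multiscale expansions~\cite{Sanders}. Approximate controllability is known without friction~\cite{KPS}. Finding the potential that generates a given density is also the inverse problem of time-dependent density functional theory. For classical particles with inertia there are uniqueness arguments~\cite{Chan} and numerical inversions~\cite{Renner}, and for the Schr\"odinger equation local existence was recently proved for analytic data~\cite{Lewin}. For a uniform density the problem is Brenier's kinetic Euler equation~\cite{Brenier}, which is ill posed near unstable velocity distributions~\cite{HKN}. With Langevin noise, local analytic solutions were constructed in one dimension~\cite{Bossy}. None of these works gives an exact underdamped shortcut for a general landscape.

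In this work we construct one. Theorem~\ref{th1} gives a unique momentum-independent potential under which the positions follow a prescribed path of Boltzmann distributions exactly and for all time. The deformation may be large, no analyticity is assumed, and the result is uniform in the overdamped limit. We then derive the counterparts of the three work relations of Ref.~\cite{LQT}. The proofs are given in the appendices.

\section{Definition of configurational shortcuts}
We set the mass and $k_BT$ equal to one. The position $x$ lies in the periodic box $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, so it may also describe several interacting particles. The original potential $U_0(x,\lambda)$ is any smooth function on $\mathbb T^d\times[0,1]$. Its Boltzmann distribution is
\begin{equation}
n(x,\lambda)=e^{F(\lambda)-U_0(x,\lambda)},
\end{equation}
where $F$ is the free energy. A protocol is a smooth function $\lambda:[0,\infty)\to[0,1]$ with $\dot\lambda(0)=0$. Brackets $\langle\cdots\rangle$ without a subscript denote instantaneous equilibrium averages, and $\nabla$ acts on $x$.

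Under the total potential $U=U_0(x,\lambda(t))+U_1(x,t)$, the distribution $\rho(x,p,t)$ obeys the Kramers equation
\begin{equation}
\partial_t\rho+p\cdot\nabla\rho-\nabla U\cdot\nabla_p\rho
=\gamma\nabla_p\cdot(p\rho+\nabla_p\rho).
\label{kramers}
\end{equation}
It starts from $n(x,\lambda(0))M(p)$, where $M$ is the standard Maxwellian.

No choice of $U_1(x,t)$ can keep $\rho=nM$ while $n$ changes, because $nM$ carries no current. We therefore require
\begin{equation}
\int\rho(x,p,t)\,\dd p=n(x,\lambda(t))\quad\text{for all }x,t.
\label{def}
\end{equation}
We call $U_1$ a \emph{configurational shortcut} if it is continuous in $t$ with values in $C^3(\mathbb T^d)$ and Eq.~(\ref{def}) holds. Every observable that depends only on position then has its equilibrium statistics at every instant.

\section{Configurational shortcuts in the underdamped situation}
Let $\chi(x,\lambda)$ be the smooth solution of
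\begin{equation}
\nabla\cdot(n\nabla\chi)=-\partial_\lambda n,\qquad\langle\chi\rangle=0 .
\end{equation}
The velocity field $u=\dot\lambda\nabla\chi$ transports $n$, and $K=\dot\lambda\nabla\nabla\chi$ is its symmetric strain rate. We write
\begin{align}
U_1&=-\gamma\dot\lambda\chi-\partial_t(\dot\lambda\chi)-\tfrac12|u|^2+\phi,\label{U1}\\
\rho&=n\,M(q)\,[1+h(x,q,t)],\qquad q=p-u.\label{h}
\end{align}
The first term of Eq.~(\ref{U1}) is the overdamped shortcut of Ref.~\cite{LQT}. The next two supply the acceleration of the flow; a shift of momentum of this kind is used in Refs.~\cite{LSD,LiDong}. The unknown $\phi$ must balance the kinetic stress created by the strain. With
\begin{equation}
v=\int q\,hM\,\dd q,\qquad \Pi=\int(q\otimes q-I)\,hM\,\dd q,
\end{equation}
Appendix~\ref{A} shows that Eq.~(\ref{def}) forces $\nabla\cdot(nv)=0$ and
\begin{equation}
\nabla\cdot(n\nabla\phi)=-\nabla\nabla:(n\Pi)-2\nabla\cdot(nKv).
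\label{law}
\end{equation}
We normalize $\langle\phi\rangle=0$. Equations~(\ref{kramers}), (\ref{U1}), and (\ref{law}) form a closed initial value problem. It can be solved in advance, so applying $U_1$ involves no measurement of the particle.

The difficulty is that the force $\nabla\phi$ contains one more spatial derivative than $\rho$, whereas the bath diffuses only the momentum. Our main result is that the problem is nevertheless solvable for all time.

\begin{theorem}\label{th1}
Fix $U_0$ and any $\gamma_0>0$. There are constants $\varepsilon,c,C>0$, depending only on $U_0$, $d$, and $\gamma_0$, with the following property. If
\begin{equation}
\gamma\ge\gamma_0,\qquad|\dot\lambda(t)|\le\varepsilon\gamma\quad\text{for all }t,
\label{speed}
\end{equation}
then a configurational shortcut exists on $[0,\infty)$. On every interval $[0,t_1]$ it is unique up to an additive function of time. It is given by Eqs.~(\ref{U1}) and (\ref{law}), it is continuously differentiable in $t$, and
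\begin{align}
\|h(t)\|_{L^2(nM)}&\le\sqrt2\int_0^te^{-\gamma(t-t')/2}\langle|K|^2\rangle^{1/2}\dd t',\label{hb}\\
\|\phi(t)\|_{C^3}&\le C(1+|\dot\lambda|)\int_0^te^{-c\gamma(t-t')}|\dot\lambda|\,\dd t'.\label{phib}
\end{align}
\end{theorem}

Here $|K|$ is the Frobenius norm. The decay rate $\gamma/2$ in Eq.~(\ref{hb}) contains no Arrhenius factor. Once the positions are held in equilibrium, only the momenta have to relax.

From now on we consider a transition of duration $\tau$. We take $\lambda(t)=\bar\lambda(t/\tau)$, where $\bar\lambda$ is a fixed smooth protocol with $\bar\lambda(0)=0$ and $\bar\lambda=1$ on $[1,\infty)$. Condition~(\ref{speed}) becomes
\begin{equation}
\tau\ge\tau_*=\frac{\max|\bar\lambda'|}{\varepsilon\gamma}.
\end{equation}
At strong friction $\tau_*$ falls as $1/\gamma$, while the natural relaxation time of the positions grows as $\gamma$.

All derivatives of $\bar\lambda$ vanish at $1$, so $|\dot\lambda|\le C_m\tau^{-1}(1-t/\tau)^{m-1}$ on $[0,\tau]$. Equations~(\ref{hb}) and (\ref{phib}) give, for every $m\geq1$,
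\begin{equation}
\|h(\tau)\|_{L^2(nM)}+\|U_1(\tau)\|_{C^3}\le C_m(\gamma\tau)^{-m}.
\label{end}
\end{equation}
Thus the whole phase-space distribution reaches the final equilibrium beyond all orders, and its position marginal reaches it exactly. The residual potential may be switched off at time $\tau$. If it is kept, it decays exponentially and the positions remain exactly equilibrated.

The scale $1/\gamma$ cannot be improved for a compression that is to end near equilibrium, as Ref.~\cite{Chupeau} found for harmonic traps. Indeed, for any $U(x,t)$ the Shannon entropy of $\rho$ changes at the rate $\gamma(\int|\nabla_p\rho|^2/\rho-d)\ge-\gamma d$. Suppose that the entropy of $n$ drops by $\Delta S>0$. A Gaussian maximizes entropy at fixed variance, so the final kinetic temperature satisfies
\begin{equation}
\frac1d\int|p|^2\rho\,\dd x\,\dd p\ge e^{2\Delta S/d-2\gamma\tau}.
\end{equation}
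It therefore exceeds the bath temperature by a finite amount when $\gamma\tau<\Delta S/d$.

\section{Nonequilibrium work relations}
Let $\tau\ge\tau_*$ and $\Delta F=F(1)-F(0)$. We switch $U_1$ on at time $0$ and off at time $\tau$. The work along a trajectory is
\begin{equation}
w=\int_0^\tau\partial_tU(x_t,t)\,\dd t+U_1(x_0,0)-U_1(x_\tau,\tau).
\end{equation}

\subsection{Free energy difference and intrinsic work}
The observable $\partial_\lambda U_0$ depends only on position. By Eq.~(\ref{def}), its mean in the driven process equals $\langle\partial_\lambda U_0\rangle=F'(\lambda)$. Hence
\begin{equation}
\Delta F=\int_0^\tau\dd t\,\dot\lambda\int\partial_\lambda U_0\,\rho\,\dd x\,\dd p .
\label{first}
\end{equation}
The first relation of Ref.~\cite{LQT} thus holds exactly without momentum-dependent control.

\subsection{Dissipated work and driving time}
Let $W_{\rm d}$ be the mean of $w-\Delta F$. Equation~(\ref{first}) and integration by parts give $W_{\rm d}=-\int_0^\tau\langle u\cdot\nabla U_1\rangle\dd t$. The acceleration terms in Eq.~(\ref{U1}) contribute the change of $\frac12\langle|u|^2\rangle$, which is zero. Testing Eq.~(\ref{law}) against $\dot\lambda\chi$ gives
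\[
\langle u\cdot\nabla\phi\rangle=\langle K:\Pi\rangle-\langle v\cdot\nabla|u|^2\rangle,
\]
and the last term vanishes because $\nabla\cdot(nv)=0$. We obtain the exact decomposition
\begin{equation}
W_{\rm d}=\frac{\gamma\mathcal A_1}{\tau}+J,\qquad J=-\int_0^\tau\langle K:\Pi\rangle\,\dd t .
\label{Wd}
\end{equation}
Here and below,
\[
\mathcal A_1=\tau\int_0^\tau\langle|u|^2\rangle\dd t,\qquad
\mathcal A_2=\tau\int_0^\tau\langle|K|^2\rangle\dd t
\]
are independent of $\tau$ and $\gamma$. The first term of Eq.~(\ref{Wd}) is the overdamped cost, and $J$ is the work done against the kinetic stress.

For comparison, the shortcut of Ref.~\cite{LQT} uses the auxiliary potential $\dot\lambda f(x,p,\lambda)$, where
\begin{equation}
\big[\gamma\Delta_p-\gamma p\cdot\nabla_p+\nabla U_0\cdot\nabla_p-p\cdot\nabla\big]f=\partial_\lambda\ln n .
\label{f}
\end{equation}
Its dissipated work is $W_{\rm d}^{(p)}=\gamma\int_0^\tau\dot\lambda^2\langle|\nabla_pf|^2\rangle\dd t$, which is proportional to $1/\tau$ (Appendix C of Ref.~\cite{LQT}).

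\begin{theorem}\label{th2}
For $\gamma\ge\gamma_0$ and $\tau\ge\tau_*$,
\begin{gather}
0\le J\le\Big(1+\frac{C}{\gamma\tau}\Big)\frac{\mathcal A_2}{\gamma\tau},\label{J1}\\
\Big|J-\frac{\mathcal A_2}{\gamma\tau}\Big|\le\frac{C}{\gamma\tau}\Big(\frac1\gamma+\frac1{\gamma\tau}\Big),\label{J2}
\end{gather}
where $C$ depends only on $U_0$, $d$, $\gamma_0$, and $\bar\lambda$. Moreover, for each fixed $\gamma$,
\begin{equation}
W_{\rm d}=W_{\rm d}^{(p)}+O(\tau^{-2}).\label{J3}
\end{equation}
\end{theorem}

Equation~(\ref{J2}) shows that the upper bound in Eq.~(\ref{J1}) is asymptotically sharp. Equation~(\ref{J3}) shows that giving up momentum dependence costs nothing at leading order, at any friction. Protocols that minimize $W_{\rm d}^{(p)}$~\cite{Geodesic} are therefore optimal to this order here as well.

\subsection{Jarzynski-like equality from a fixed position}
Consider the reversed process, with potential $U(x,\tau-t)$ and the two switches reversed. Crooks' theorem~\cite{Crooks} implies, as in Ref.~\cite{LQT},
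\[
\rho(x,p,\tau)=n(x,1)M(p)\,\big\langle e^{-w-\Delta F}\big\rangle_{(x,-p),-}.
\]
The average is over reversed trajectories starting from $(x,-p)$, and $w$ is their work. Integrating over $p$ and using Eq.~(\ref{def}) yields
\begin{equation}
\big\langle e^{-w}\big\rangle_{x,-}=e^{\Delta F}\quad\text{for every }x.
\end{equation}
The trajectories now start from the fixed position $x$ with a Maxwellian momentum. This equality is exact at finite $\tau$ and requires no equilibrium sampling of positions.

\section{Conclusion}
We have shown that a potential depending only on position and time can carry an underdamped system exactly through any smooth path of Boltzmann distributions of positions. The potential is unique, the momenta end in equilibrium beyond all orders, and all three work relations of Ref.~\cite{LQT} have counterparts.

The result has three limitations. The proof uses a periodic box and does not cover confining potentials on $\mathbb R^d$. The constant $\varepsilon$ is not explicit and may be small for steep landscapes or small $\gamma_0$. Finally, we have not decided whether Eq.~(\ref{def}) can be maintained for $\tau<\tau_*$, where the momentum distribution may be far from Maxwellian.

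\appendix
\section{The equation in the moving frame}\label{A}
With Eq.~(\ref{U1}), the Langevin equation becomes
\[
\dot x=u+q,\qquad \dot q=-\nabla U_0-\nabla\phi-Kq-\gamma q+\text{noise}.
\]
We work in $\mathcal H=L^2(\dd x\,M(q)\dd q)$, with real scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Let $a=\nabla_q$, $a^\dagger=q-\nabla_q$, and $N=a^\dagger\cdot a$. The eigenspace $N=m$ is called level $m$.

Set $z=\sqrt n\,h$, $\Phi=\sqrt n\,\phi$, $b=\frac12\nabla U_0$, and $D=\nabla+b$. The adjoint of $D$ is $D^*=-(\nabla-b)\cdot$, and the kernel of $D$ is spanned by $\sqrt n$. Using $\partial_tn+\nabla\cdot(nu)=0$, we can rewrite Eq.~(\ref{kramers}) as
\begin{equation}
\partial_tz+\mathcal Lz+q\cdot D\Phi+\nabla\phi\cdot a^\dagger z=-\sqrt n\,\sigma,
\label{z}
\end{equation}
with $z(0)=0$ and
\begin{gather*}
\mathcal L=\gamma N+\mathcal T+\mathcal U+\mathcal K,\qquad
\sigma=K:(q\otimes q-I),\\
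\mathcal T=q\cdot\nabla+b\cdot(a^\dagger-a),\\
\mathcal U=u\cdot\nabla+\tfrac12\nabla\cdot u,\qquad
\mathcal K=\textstyle\sum_{i,l}K_{il}a_i^\dagger q_l .
\end{gather*}
The operators $\mathcal T$ and $\mathcal U$ are antisymmetric.

Let $z_0=\int zM\dd q$, $j=\sqrt n\,v$, and $P=\sqrt n\,\Pi$. Equation~(\ref{def}) says that $z_0=0$. In that case levels $0$ and $1$ of Eq.~(\ref{z}) read
\begin{gather}
D^*j=0,\label{l0}\\
(\partial_t+\mathcal U+\gamma+K)j-D^*P+D\Phi=0.\label{l1}
\end{gather}
We call $z$ \emph{constrained} if $z_0=0$ and $D^*j=0$.

Write $D_t=\partial_t+u\cdot\nabla$. The divergence of the identity $\partial_t(nv_i)=nD_tv_i-\nabla\cdot(nuv_i)$ gives
\[
(\partial_t+\mathcal U)D^*j=D^*[(\partial_t+\mathcal U)j-Kj].
\]
Equation~(\ref{l1}) therefore implies
\begin{equation}
(\partial_t+\mathcal U+\gamma)D^*j=D^*(D^*P-2Kj-D\Phi).
\label{om}
\end{equation}
By Eq.~(\ref{l0}) the right side vanishes. This is Eq.~(\ref{law}).

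To construct solutions we add a viscosity $\kappa\ge0$. Let $\Lambda=(1-\Delta)^{1/2}$, and let $Q$ be the orthogonal projection onto the complement of $\sqrt n$. We replace $\mathcal L$ by $\mathcal L+\kappa\Lambda^2$ in Eq.~(\ref{z}) and define $\Phi[z]=\Phi'+\Phi''$ by
\begin{equation}
\begin{split}
D^*D\Phi'&=D^*D^*P,\\
D^*D\Phi''&=-2D^*(Kj)-\kappa Q[D^*,\Lambda^2]j,
\end{split}
\label{Phi}
\end{equation}
with both parts orthogonal to $\sqrt n$. We split $\phi=\phi'+\phi''$ accordingly. For $\kappa=0$ this is the original problem.

Suppose that $z_0=0$ and that the modified equation holds on the levels $m\ge1$. Then Eq.~(\ref{om}) becomes
\[
(\partial_t+\mathcal U+\gamma+\kappa Q\Lambda^2)\omega=0,\qquad\omega=D^*j=Q\omega .
\]
Thus $\|\omega\|$ is nonincreasing, and $\omega$ stays zero. The solution is therefore constrained, and the level-$0$ equation holds as well.

\section{Recovering the lost derivative}\label{B}
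Define
\[
\|z\|_{r,l}=\|\Lambda^r(1+N)^{l/2}z\|,
\]
and write $\|\cdot\|_r$ for the Sobolev norm of a function of $x$. Fix an integer $s>d/2+3$, and let
\[
\tn z^2=\|z\|_{s,0}^2+\|z\|_{0,s}^2,\qquad\mu=|\dot\lambda| .
\]
Constants depend only on $U_0$, $d$, and $\gamma_0$. We use three standard facts.
\begin{itemize}
\item For $r,l\ge0$ and $r+l\le s$, we have $\|z\|_{r,l}\le C\tn z$. If $r+l<s$, then $\|z\|_{r,l}\le\eta\tn z+C_\eta\|z\|$ for every $\eta>0$.
\item The commutator of $\Lambda^r$ with a smooth function has order $r-1$.
\item Elliptic regularity in Eq.~(\ref{Phi}) gives, for $r\ge0$,
\end{itemize}
\begin{equation}
\|\Phi'\|_r\le C\|P\|_r,\qquad\|\Phi''\|_{r+1}\le C(\mu+\kappa)\|j\|_r .
\label{ell}
\end{equation}

The idea is that velocity averages gain half a spatial derivative. The dangerous term is a product of two such averages, so the two gains compensate for the derivative lost in $\nabla\phi'$. Smoothing of averages is used against a similar loss in Ref.~\cite{HKR}. We obtain the gain from a positive commutator, as in Ref.~\cite{JLT}. Our multiplier couples adjacent levels, like the compensating functions of Ref.~\cite{Kawashima}, which makes it compatible with the constraint.

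Let $A=a\cdot\nabla$, so that $q\cdot\nabla=A-A^*$. Define
\[
B=\Lambda^{-1}(\alpha A+A^*\alpha),\qquad\alpha=(N+4)^{-1/2}.
\]
The operator $B$ is symmetric, commutes with $\Lambda$, and is bounded in every norm $\|\cdot\|_{r,l}$. In $\mathcal H$ its norm is at most $2$.

\begin{lemma}\label{lem1}
$(\Lambda By,q\cdot\nabla y)\le-\frac12\|(N+2)^{-3/4}\nabla y\|^2$.
\end{lemma}
\begin{proof}
Consider the Fourier mode $k$. There $AA^*=A^*A+|k|^2$, and $A$ maps level $m$ to level $m-1$ with norm $|k|\sqrt m$. Let $\nu=\alpha(N)-\alpha(N+1)$. Since $A\alpha(N)=\alpha(N+1)A$,
\[
-(\Lambda By,q\cdot\nabla y)=|k|^2(\alpha y,y)-(\nu Ay,Ay)-(\nu A^2y,y).
\]
Let $y_m$ be the component of $y$ at level $m$. By $2\|y_m\|\|y_{m+2}\|\le\|y_m\|^2+\|y_{m+2}\|^2$, the right side is at least $|k|^2\sum_mc_m\|y_m\|^2$, where
\[
c_m=\alpha_m-m\nu_{m-1}-\tfrac12(m+2)\nu_m-\tfrac12m\nu_{m-2}
\]
and terms with negative index are absent. Each $\nu$ in this formula is at most $\frac12(m+2)^{-3/2}$. Also $\alpha_m\ge(m+1)(m+2)^{-3/2}$, because $(m+2)^3\ge(m+1)^2(m+4)$. Hence $c_m\ge\frac12(m+2)^{-3/2}$.
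\end{proof}

For $0<\theta\le1/4$, let $S=1-\theta B$ and $\mathcal E_r(y)=(S\Lambda^ry,\Lambda^ry)$. This quadratic form is equivalent to $\|y\|_{r,0}^2$.

\begin{lemma}\label{lem2}
There are $\theta,\varepsilon_0,c,C>0$ such that the following holds for $r\in\{0,s\}$, $\gamma\ge\gamma_0$, and $\mu+\kappa\le\varepsilon_0\gamma$. If $y$ is constrained and
\[
\partial_ty+(\mathcal L+\kappa\Lambda^2)y+q\cdot D\Phi[y]=G,
\]
then
\begin{multline}
\tfrac12\dot{\mathcal E}_r+\tfrac\gamma4\|y\|_{r,1}^2+c\|y\|_{r+1/2,-3/2}^2\\
\le Cr\|y\|^2+(S\Lambda^ry,\Lambda^rG).
\label{lin}
\end{multline}
\end{lemma}
\begin{proof}
In this proof $j$ and $P$ are the moments of $y$. We list the contributions to $\frac12\dot{\mathcal E}_r=(S\Lambda^ry,\Lambda^r\partial_ty)$.

(i) Since $y_0=0$, the term $\gamma N$ gives at most $-(\frac12-C\theta)\gamma\|y\|_{r,1}^2$. The viscous term gives $-\kappa\mathcal E_{r+1}\le0$.

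(ii) The operator $q\cdot\nabla$ is antisymmetric, so it contributes only through $-\theta B$. By Lemma~\ref{lem1}, applied to $\Lambda^{r-1/2}y$, it gives at most
\[
-c\theta\|y\|_{r+1/2,-3/2}^2+C\theta\|y\|_{r,0}^2 .
\]

(iii) The operator $b\cdot(a^\dagger-a)$ is antisymmetric. Its commutator with $\Lambda^r$ gives at most $Cr\|y\|_{r-1,0}\|y\|_{r,1}$. Its pairing with $\theta B$ gives at most $C\theta\|y\|_{r,1}^2$.

(iv) The operator $\mathcal U$ is antisymmetric, and $[\Lambda^{2r}S,\mathcal U]$ has order $2r$ in $x$ and is bounded in $q$. Together with $\mathcal K$ and $\Phi''$, it gives at most $C(\mu+\kappa)\|y\|_{r,1}^2$.

(v) The term $\Phi'$ paired with the identity gives $-(\Lambda^{2r}j,D\Phi')$. By the constraint this equals
\[
-([D^*,\Lambda^{2r}]j,\Phi')\le Cr\|y\|_{r-1,0}\|y\|_{r,0}.
\]

(vi) Since $y_0=0$, the level-$1$ part of $By$ is $\alpha_1q\cdot\Lambda^{-1}\nabla\cdot P$. The term $\Phi'$ paired with $-\theta B$ therefore gives $\theta\alpha_1(\Lambda^{2r-1}\nabla\cdot P,D\Phi')$. Put $\xi=D\Phi'-D^*P$. Then $D^*\xi=0$ and $\nabla\cdot P=\xi-D\Phi'+Pb$, so
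\begin{multline*}
(\Lambda^{2r-1}\nabla\cdot P,D\Phi')=-\|D\Phi'\|_{r-1/2}^2\\
+([D^*,\Lambda^{2r-1}]\xi,\Phi')+(\Lambda^{2r-1}(Pb),D\Phi').
\end{multline*}
The first term is nonpositive. The other two are at most $C\|y\|_{r,0}^2$ by Eq.~(\ref{ell}).

Choose $\theta$ and $\varepsilon_0$ so that all errors proportional to $\theta$ or $\mu+\kappa$ add up to at most $\frac\gamma8\|y\|_{r,1}^2$. The choice is independent of $\gamma\ge\gamma_0$. For $r=s$, interpolation bounds the remaining errors in (iii) and (v) by $\frac{\gamma_0}8\|y\|_{s,1}^2+C\|y\|^2$.
\end{proof}

\section{Proof of Theorem~\ref{th1}}\label{C}
We take $\varepsilon\le\varepsilon_0/2$ and $\kappa\le\varepsilon_0\gamma_0/2$.

\subsection{The nonlinear term}
Let $\hat z(k)$ denote Fourier coefficients, and let $[k]=(1+|k|^2)^{1/2}$. Since $s>d/2+3$,
\begin{equation}
\sum_k[k]^{1/2}\|(1+N)^{3/4}a^\dagger\hat z(k)\|\le C\|z\|_{s-5/2,5/2}\le C\tn z .
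\label{sum}
\end{equation}
By Eq.~(\ref{ell}), the field $E=\nabla\phi'[z]$ satisfies
\[
\sum_l|\hat E(l)|\le C\tn z,\qquad\|E\|_{s-1/2}\le C\|z\|_{s+1/2,-3/2}.
\]
The second bound holds because $P$ involves only level $2$. We combine these bounds with Young's convolution inequality and
\[
[k]^s\le C\big([k-l]^s+[l]^{s-1/2}[k]^{1/2}\big).
\]
For any $Z$ this gives
\begin{multline*}
|(Z,\Lambda^s(E\cdot a^\dagger z))|\le C\tn z\big(\|z\|_{s,1}\|Z\|\\
+\|z\|_{s+1/2,-3/2}\|Z\|_{1/2,-3/2}\big).
\end{multline*}
The other part of the force obeys $\|\nabla\phi''\|_s\le C\gamma\tn z$, and $H^s$ is an algebra. Taking $Z=S\Lambda^sz$, we obtain
\begin{multline}
|(S\Lambda^sz,\Lambda^s(\nabla\phi\cdot a^\dagger z))|\\
\le C\tn z\big(\gamma\|z\|_{s,1}^2+\|z\|_{s+1/2,-3/2}^2\big).
\label{nl}
\end{multline}
For small $\tn z$, the left side of Eq.~(\ref{lin}) absorbs this term.

\subsection{A bound for all times}
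Pair the equation for a constrained solution $z$ with $(1+N)^lz$, where $l=0$ or $l=s$. The term $\mathcal U$ drops out by antisymmetry, and $q\cdot D\Phi$ drops out because $D^*j=0$. The viscous term has the favorable sign. Since $\|\nabla\phi\|_\infty\le C\gamma\tn z$, the terms $\mathcal K$ and $\nabla\phi\cdot a^\dagger$ contribute at most $C(\mu+\gamma\tn z)\|z\|_{0,l+1}^2$.

For $l=0$ the term $\mathcal T$ also drops out. Using $\|z\|_{0,1}^2\le2\|az\|^2$, we find
\begin{equation}
\tfrac12\tfrac{\dd}{\dd t}\|z\|^2+\big[\gamma-C(\mu+\gamma\tn z)\big]\|az\|^2\le-(\sqrt n\,\sigma,z).
\label{L2}
\end{equation}
For $l=s$, the term $\mathcal T$ contributes, up to sign,
\[
\big([(2+N)^s-(1+N)^s]az,Dz\big).
\]
Its modulus is at most $C\|z\|_{0,s+1}\|z\|_{1,s-2}$, which by interpolation is at most $\frac{\gamma_0}{16}(\|z\|_{0,s+1}^2+\|z\|_{s,1}^2)+C\|z\|^2$.

Now define
\[
\mathcal E=\mathcal E_s(z)+\|z\|_{0,s}^2+L\|z\|^2 .
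\]
We choose $L$ so large that the dissipation in Eq.~(\ref{L2}) absorbs all the errors $C\|z\|^2$. Then $\mathcal E$ is equivalent to $\tn z^2$, and the source $\sqrt n\,\sigma$ contributes at most $C\mu\sqrt{\mathcal E}$. Add the two estimates above to Eq.~(\ref{lin}) with $r=s$, and use Eq.~(\ref{nl}). For small $\varepsilon$ there is a constant $\delta>0$ such that
\[
\dot{\mathcal E}+2c\gamma\mathcal E\le C\mu\sqrt{\mathcal E}\quad\text{as long as }\tn z\le\delta .
\]
Consequently,
\begin{equation}
\tn{z(t)}\le C\int_0^te^{-c\gamma(t-t')}\mu(t')\,\dd t'\le\frac{C\varepsilon}{c}.
\label{apriori}
\end{equation}
We decrease $\varepsilon$ until the right side is below $\delta/2$. By continuity, Eq.~(\ref{apriori}) then holds for as long as the solution exists, uniformly in $\kappa$ and $\gamma$.

\subsection{Existence}
Let $\kappa>0$. Let $X$ be the space of functions with $z_0=0$ and $\tn z<\infty$. Let $V\subset X$ carry the norm $\tn{\Lambda z}+\tn{N^{1/2}z}$. We solve the modified equation on the levels $m\ge1$.

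Its linear part is a bounded form on $V$. It is coercive up to a multiple of $\tn z^2$, for the following reasons. The term $\kappa\Lambda^2+\gamma N$ controls the norm of $V$ and absorbs $\mathcal K$. The terms $\mathcal U$ and $q\cdot D\Phi$, and the commutators of $\mathcal T$ with the weights, are bounded by $C\tn z\|z\|_V$.

The quadratic term is a bounded bilinear map from $X\times X$ to $V'$. Indeed, $\nabla\phi\cdot a^\dagger z$ is bounded by $C\tn z^2$ in both $\|\cdot\|_{s-1,0}$ and $\|\cdot\|_{0,s-1}$. Lions' theorem for parabolic equations~\cite{Lions} and the contraction principle give a local solution in $C_tX\cap L^2_tV$, with $\partial_tz\in L^2_tV'$. It continues as long as $\tn z$ stays bounded. This regularity justifies the energy identities above. By Appendix~\ref{A} the solution is constrained, so Eq.~(\ref{apriori}) makes it global.

As $\kappa\to0$, the solutions are bounded in $X$ and their time derivatives are bounded in $\mathcal H$. The embedding $X\subset\mathcal H$ is compact. By the Arzel\`a--Ascoli theorem and interpolation, a subsequence converges, locally uniformly in time, in every norm $\|\cdot\|_{r,l}$ with $r,l\geq0$ and $r+l<s$. The limit is constrained and satisfies Eqs.~(\ref{z}), (\ref{law}), and (\ref{apriori}).

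Sobolev embedding shows that $\phi$ is continuous in $t$ with values in $C^3$, and Eq.~(\ref{z}) then shows that $\partial_t\phi$ is continuous. For such a potential, Eq.~(\ref{kramers}) has only one solution that is continuous in $L^1$ and has locally bounded moments, by duality with the backward Kolmogorov equation. Hence Eq.~(\ref{h}) is the law of the Langevin process, and in particular it is nonnegative. Since $z_0=0$, Eq.~(\ref{def}) holds.

Equation~(\ref{phib}) follows from Eqs.~(\ref{ell}) and (\ref{apriori}). For small $\varepsilon$ the bracket in Eq.~(\ref{L2}) is at least $\gamma/2$. Together with $\|az\|\ge\|z\|$ and $\|\sqrt n\,\sigma\|^2=2\langle|K|^2\rangle$, this gives Eq.~(\ref{hb}).

\subsection{Uniqueness}
Let $\tilde U_1$ be another configurational shortcut on $[0,t_1]$, not assumed small. Define $\tilde\phi$ and $\tilde z$ by Eqs.~(\ref{U1}) and (\ref{h}), and normalize $\langle\tilde\phi\rangle=0$.

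For the given $\tilde\phi$, Eq.~(\ref{z}) is linear. The same regularization, with the Leibniz rule and Gronwall's inequality, produces a solution bounded in $\|\cdot\|_{2,0}+\|\cdot\|_{0,2}$. By uniqueness for Eq.~(\ref{kramers}), this solution is $\tilde z$. Hence $\partial_t\tilde z$ is bounded in $\mathcal H$, which justifies Lemma~\ref{lem2} for $r=0$. By Appendix~\ref{A}, $\tilde z$ is constrained and $\tilde\phi=\phi[\tilde z]$.

The difference $y=\tilde z-z$ satisfies the equation of Lemma~\ref{lem2} with $\kappa=0$ and
\[
G=-\nabla\tilde\phi\cdot a^\dagger y-\nabla\phi[y]\cdot a^\dagger z .
\]
Use $1\le C[l]^{-1/2}[k-l]^{1/2}[k]^{1/2}$ and Eq.~(\ref{sum}) for the part $\phi'[y]$. This gives
\[
|(Sy,G)|\le\tilde C\|y\|\,\|y\|_{0,1}+C\tn z\,\|y\|_{1/2,-3/2}^2 ,
\]
where only $\tilde C$ depends on $\tilde\phi$ and $\gamma$. For small $\varepsilon$, Eq.~(\ref{lin}) absorbs the last term, and $\dot{\mathcal E}_0\le\tilde C'\mathcal E_0$. Since $y(0)=0$, we conclude that $y=0$ and $\tilde\phi=\phi$. \qed

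\section{Proof of Theorem~\ref{th2}}
Constants may now depend on $\bar\lambda$. We have $\mu\le C/\tau$ and, by Eq.~(\ref{apriori}), $\tn z\le C/(\gamma\tau)$. Note that $J=-\int_0^\tau(\sqrt n\,\sigma,z)\dd t$.

Integrating Eq.~(\ref{L2}) gives
\[
J\ge\gamma(1-\eta)\int_0^\tau\|az\|^2\dd t\ge0,\qquad\eta=\min\Big\{\frac12,\frac C{\gamma\tau}\Big\}.
\]
Since $\sigma$ lies at level $2$, we have $|(\sqrt n\,\sigma,z)|\le\langle|K|^2\rangle^{1/2}\|az\|$. The Cauchy--Schwarz inequality yields $J^2\le\mathcal A_2J/[\gamma\tau(1-\eta)]$, which proves Eq.~(\ref{J1}).

For the other two statements we compare $z$ with an approximate solution. Let $z_*$ be constrained, with $z_*(0)=0$, and suppose that
\[
\partial_tz_*+(\gamma N+\mathcal T)z_*+q\cdot D\Phi_*=-\sqrt n\,\sigma+R
\]
for some $\Phi_*(x,t)$. The terms of Eq.~(\ref{z}) omitted here obey $\|(\mathcal U+\mathcal K+\nabla\phi\cdot a^\dagger)z\|\le C/(\gamma\tau^2)$. Subtract the two equations and pair with $z-z_*$. The terms $\mathcal T$ and $q\cdot D(\Phi-\Phi_*)$ drop out, and we obtain
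\begin{equation}
\|z-z_*\|\le\frac1\gamma\Big(\sup_t\|R\|+\frac C{\gamma\tau^2}\Big).
\label{cmp}
\end{equation}
Replacing $z$ by $z_*$ changes $J$ by at most $C\sup_t\|z-z_*\|$.

First take $z_*=-\sqrt n\,\sigma/(2\gamma)$ and $\Phi_*=0$. Then $\|R\|\le C(\tau^{-2}+\tau^{-1})/\gamma$, and $z_*$ gives the value $\mathcal A_2/(\gamma\tau)$ for $J$. This proves Eq.~(\ref{J2}).

Finally, fix $\gamma$. We use two standard properties of the Langevin generator on the torus. For a smooth source of mean zero, the Poisson equation~(\ref{f}) has a smooth solution whose derivatives grow polynomially in $p$~\cite{Talay}. The inverse of the generator is bounded on mean-zero functions in $L^2(nM)$, uniformly for $\lambda\in[0,1]$~\cite{DMS}.

Set $\zeta=\sqrt n\,(f+\gamma\chi-q\cdot\nabla\chi)$, with $f$ evaluated at $p=q$, and normalize $(\zeta,\sqrt n)=0$. Substitution in Eq.~(\ref{f}) gives
\begin{equation}
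(\gamma N+\mathcal T)\zeta=-\sqrt n\,\bar\sigma,\qquad\bar\sigma=\nabla\nabla\chi:(q\otimes q-I).
\label{zeta}
\end{equation}
Level $0$ of this equation shows that $\zeta-\zeta_0$ is constrained. Pairing it with $\zeta$ gives $\gamma\|a\zeta\|^2=-(\sqrt n\,\bar\sigma,\zeta)$. The constraint removes the cross term in $|\nabla_pf|^2$, so
\[
\gamma\langle|\nabla_pf|^2\rangle=\gamma\langle|\nabla\chi|^2\rangle-(\sqrt n\,\bar\sigma,\zeta).
\]
Thus $W_{\rm d}^{(p)}$ is obtained from Eq.~(\ref{Wd}) by replacing $z$ with $z_*=\dot\lambda(\zeta-\zeta_0)$.

Subtracting Eq.~(\ref{zeta}) at two values of $\lambda$ and using the bounded inverse shows that $\zeta-\zeta_0$ is Lipschitz in $\lambda$ with values in $\mathcal H$. With $\Phi_*=\dot\lambda\zeta_0$ we therefore have $R=\partial_tz_*=O(\tau^{-2})$. Equation~(\ref{cmp}) now proves Eq.~(\ref{J3}). \qed

\end{document}
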